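\documentclass{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Vis}{\mathord{\it Vis}}

\title{A Short Proof for Plane Constrained Bounded-Degree Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a finite point set $P$ in general position and a set $S$ of non-crossing segments between its points. Bose, Fagerberg, van Renssen, and Verdonschot proved that the constrained half-$\theta_6$-graph is a plane 2-spanner of the visibility graph $\Vis(P,S)$, and that $\Vis(P,S)$ has a plane 6-spanner in which a vertex incident to $c$ segments has degree at most $6+c$. We give a short, self-contained proof of both results. A single lemma on empty convex regions handles visibility, and the bounded-degree spanner is defined in one step, by letting each edge of the half-$\theta_6$-graph either stay or move one of its endpoints.
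\end{abstract}

\section{Introduction}
In a \emph{geometric graph}, the vertices are points in the plane and each edge is a straight segment, weighted by its length. Two segments \emph{cross} if they share exactly one point and this point is an endpoint of neither. The graph is \emph{plane} if its edges do not cross. A subgraph on the same vertices is a \emph{$t$-spanner} if it increases no shortest-path distance by more than a factor of $t$.

We fix a finite set $P$ of \emph{vertices} and a set $S$ of pairwise non-crossing segments between vertices, the \emph{constraints}. The number of constraints incident to a vertex $v$ is written $c(v)$. Two points $p$ and $q$, which need not be vertices, \emph{see} each other if $pq$ crosses no constraint. The \emph{visibility graph} $\Vis(P,S)$ joins all pairs of vertices that see each other.

Clarkson~\cite{Cl87} found $(1+\epsilon)$-spanners of $\Vis(P,S)$ of linear size, and Das~\cite{D97} found spanners of bounded degree. Bose, Fagerberg, van Renssen, and Verdonschot~\cite{BFRV} showed that the constrained half-$\theta_6$-graph is a plane 2-spanner, and derived from it a plane 6-spanner with degrees at most $c(v)+6$. These results extend those of Chew~\cite{Chew} and Bonichon \emph{et al.}~\cite{BGHI,BGHP} for $S=\emptyset$. The proof in~\cite{BFRV} bounds the spanning ratio by an induction over convex chains, with a three-part hypothesis, three types of edges, and three cases. It then builds a graph with degrees at most $c(v)+9$, analyzes it with five charging rules, and repairs it using two kinds of edge removals, whose interaction has to be controlled. Van Renssen and Wong~\cite{RW} simplified some of these arguments for vertex-disjoint polygonal obstacles. They keep the induction, take planarity from~\cite{BFRV}, and lower the degree in three stages.

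We prove the results of~\cite{BFRV} again, with the same bounds (Theorems~\ref{thm:path} and~\ref{thm:main}) and without relying on any earlier result. Two things shorten the proof. First, if a vertex on the boundary of a triangle sees no vertex inside it, then the region it sees is convex, and is also the region seen by any other vertex in it (Lemma~\ref{lem:room}). This replaces all convex chains, and gives both the planarity and the local structure of the half-$\theta_6$-graph in a few lines. Second, we need no intermediate graph. Each of the $c(v)+6$ subcones of a vertex $v$ pays for at most one edge, however the constraints are distributed among the cones.

Several ingredients come from earlier work. Finding a short path by walking along a segment goes back to Chew~\cite{Chew}. Our walk is close to the positive routing algorithm in~\cite{Routing}, which also maintains an empty region next to the segment. Visible parts of empty shapes are studied, by means of convex chains, in~\cite{BCR}, and the use of three coordinates reflects the connection with orthogonal surfaces in~\cite{BGHI}. Replacing the edges in a negative cone by one edge and a path, and shortcutting that path, is the idea of Bonichon \emph{et al.}~\cite{BGHP}; our graph is a variant of theirs and of the one in~\cite{BFRV}. Versions of Lemma~\ref{lem:fan} appear in~\cite{BFRV,KPT,RW}, and~\cite{RW} also argues with a highest vertex. The terms \emph{fan} and \emph{anchor} are taken from~\cite{KPT}.

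\section{Preliminaries}
As in~\cite{BFRV}, we assume \emph{general position}: no line contains three vertices, and no line whose angle with the horizontal is a multiple of $60^\circ$ contains two.

Let $e_0,e_1,e_2$ be the unit vectors in directions $90^\circ$, $210^\circ$, and $330^\circ$. We give a point $p$ the three coordinates $p_i=\frac{2}{\sqrt3}\langle p,e_i\rangle$, and call $p_0$ its \emph{height}. Subscripts on points always denote coordinates. We have $p_0+p_1+p_2=0$ and $|p|^2=p_j^2+p_jp_k+p_k^2$ for $j\ne k$, so
\begin{equation}\label{eq:length}
 |pq|\le |p_j-q_j|+|p_k-q_k| \qquad (j\neq k).
\end{equation}
Distinct vertices differ in every coordinate. Permuting the coordinates is an isometry that respects all definitions below.

The \emph{positive cone} $C_i^p$ consists of the points $q$ with $q_j\le p_j$ for both $j\ne i$. The \emph{negative cone} $\overline C_i^p$ is its reflection in $p$. Thus $C_0^p$ opens upward, and the counterclockwise order of the cones is $C_0,\overline C_2,C_1,\overline C_0,C_2,\overline C_1$. Within $C_i^p$ or $\overline C_i^p$, the words \emph{closer} and \emph{farther} refer to $|q_i-p_i|$. By~\eqref{eq:length},
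\begin{equation}\label{eq:cone}
 |pq|\le q_i-p_i \qquad\text{for } q\in C_i^p .
\end{equation}

The rays from a vertex $v$ along its constraints cut its six cones into $c(v)+6$ closed \emph{subcones}. In each positive subcone, $v$ chooses the closest other vertex $u$ that it sees, if there is one. We call this choice an \emph{arc} from $v$ to $u$. The \emph{constrained half-$\theta_6$-graph} $H$ has the edge $vu$ for every such arc. Note that a constraint can carry two arcs, one for the subcone on each side of it.

A \emph{canonical triangle} is a set $\{x: x_i\le m_i \text{ for } i=0,1,2\}$ with $m_0+m_1+m_2>0$. Its top, left, and right sides are given by $x_0=m_0$, $x_1=m_1$, and $x_2=m_2$. The smallest one containing two points $p\neq q$ has $m_i=\max\{p_i,q_i\}$ and is denoted by $T_{pq}$. If $q\in C_i^p$, it is the part of $C_i^p$ that is no farther than $q$. If $p$ and $q$ are vertices, the open segment $pq$ is interior to $T_{pq}$.

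\section{Spanning Ratio of the Constrained Half-$\boldsymbol{\theta_6}$-Graph}
We start with the visibility lemma. A \emph{room} of a canonical triangle $D$ is a closed convex polygon $K\subseteq D$ with non-empty interior such that no constraint meets the interior of $K$, every side of $K$ lies on a constraint or on $\partial D$, and every vertex of $P$ in $K$ lies on $\partial D$. Two facts are immediate.
\begin{itemize}
 \item[(R1)] Any two points of $K$ see each other.
 \item[(R2)] A segment from $K$ to a point of $D\setminus K$ leaves $K$ at a point of a constraint that is not parallel to the segment.
\end{itemize}
Let $p$ be a vertex on $\partial D$. The rays from $p$ along its constraints cut $D$ into closed convex \emph{sectors}. The points of one sector that $p$ sees form a \emph{view} of $D$ from $p$. A view is \emph{empty} if it contains no vertex interior to $D$.

\begin{lemma}\label{lem:room}
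The rooms of $D$ that contain $p$ are exactly the empty views of $D$ from $p$.
\end{lemma}
\begin{proof}
Let $K$ be a room containing $p$. Near $p$ it coincides with a sector $W$, so $K\subseteq W$, and $p$ sees all of $K$ by (R1). For $q\in W\setminus K$, the segment $pq$ leaves $K$ at a point $r\ne p,q$. If $r$ were a vertex, it would lie on $\partial D$, so $p$ and $r$ would lie on one side of $D$, contrary to general position. By (R2), $pq$ therefore crosses a constraint. Hence $K$ is the view in $W$, and this view is empty.

Conversely, suppose that the view in a sector $W$ is empty. Call a constraint a \emph{wall} if $p$ sees a point $m$ of it in the interior of $W$. For any such $m$, the segment $pm$ contains no vertex besides $p$. So the wall does not end at $m$ and, since constraints do not cross, $p$ sees the points of the wall near $m$. As limits of visible points are visible, we can slide $m$ in both directions until it reaches $\partial W$. Thus each wall cuts right across $W$. Likewise, a constraint at $p$ that bounds $W$ cannot end in the interior of $D$.

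Let $K$ be the convex polygon that remains of $W$ when we discard everything beyond the walls. Its sides lie on constraints or on $\partial D$. If a constraint contained an interior point $m$ of $K$, then $p$ would see $m$ or the first point where $pm$ crosses a constraint. A wall would then meet the interior of $K$, which is impossible. So $p$ sees all of $K$, and no vertex in $K$ is interior to $D$. Thus $K$ is a room, and by the first part it is the view in $W$.
\end{proof}

For vertices $v$ and $u\in C_i^v$, the sectors of $T_{vu}$ at $v$ are its intersections with the subcones of $C_i^v$. Vertex $v$ chooses $u$ in a subcone exactly when the corresponding view contains $u$ and is empty. By Lemma~\ref{lem:room}, \emph{the arcs from $v$ to $u$ correspond to the rooms of $T_{vu}$ that contain $v$ and $u$}. Moreover, if a room $K$ of any canonical triangle contains $v$ and $u$, then $K\cap T_{vu}$ is a room of $T_{vu}$. This gives the following.

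\begin{corollary}\label{cor:edge}
Two vertices are adjacent in $H$ if and only if they lie in a common room.
\end{corollary}

We now walk along a visibility edge, keeping a room between the current vertex and the edge.

\begin{theorem}\label{thm:path}
Suppose that vertex $u$ sees a vertex $w\in C_i^u$, and let $\alpha$ be the angle between $uw$ and the bisector of $C_i^u$. Then $H$ has a path from $u$ to $w$ inside $T_{uw}$ of length at most $(\sqrt3\cos\alpha+\sin\alpha)\,|uw|$.
\end{theorem}
\begin{proof}
Let $i=0$, place the origin at $w$, and write $T=T_{uw}$. For $z\in T$, let $\hat z$ be the point of $uw$ at the height of $z$. We say that $z$ is \emph{left} of $uw$ if $z_2\le\hat z_2$, which includes the points of $uw$. We construct a path of increasing height in $T$ such that each vertex $z$ after $u$ satisfies the invariant that \emph{$z$ and $\hat z$ lie in a common room}.

The path starts with the arc chosen by $u$ in a subcone containing $w$. If this arc ends at $z$, then its room, being a view from $u$, contains $\hat z$.

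\begin{figure}[ht]
\begin{minipage}[t]{0.47\linewidth}
\centering
\begin{tikzpicture}[scale=0.95]
 \draw (-0.4,-4.5)--(-2.998,0)--(2.198,0)--cycle;
 \filldraw[fill=black!12] (-1.762,-1.4)--(-0.124,-1.4)--(-0.943,-2.818)--cycle;
 \draw[dashed] (-1.3,-2.2)--(-0.196,-2.2)--(-0.748,-3.156)--cycle;
 \draw (-0.4,-4.5)--(0,0);
 \draw[very thick] (-1.3,-2.2)--(-0.55,-1.4);
 \fill (-0.4,-4.5) circle (1.7pt) node[below] {$u$};
 \fill (0,0) circle (1.7pt) node[above] {$w$};
 \fill (-1.3,-2.2) circle (1.7pt) node[left] {$z$};
 \fill (-0.55,-1.4) circle (1.7pt) node[above] {$z'$};
 \node[right] at (-0.196,-2.2) {$\hat z$};
 \node[right] at (-0.124,-1.4) {$q$};
 \node at (-1.3,-1.65) {$D$};
\end{tikzpicture}
\caption{One step of the walk. The dashed triangle is $T_{z\hat z}$}
\label{fig:walk}
\end{minipage}
\hfill
\begin{minipage}[t]{0.47\linewidth}
\centering
\begin{tikzpicture}[scale=0.95]
 \draw[dotted] (-2.6,-4.5)--(0,0)--(2.6,-4.5);
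 \foreach \a/\b in {-1.9/-3.9,-0.2/-3.5,0.5/-4.2,1.2/-3.6,2.1/-4.2}
   \draw[black!40] (0,0)--(\a,\b);
 \draw[black!40] (0.5,-4.2)--(1.2,-3.6);
 \draw[very thick] (0,0)--(-1,-3)--(-1.9,-3.9);
 \draw[very thick] (-1,-3)--(-0.2,-3.5)--(1.2,-3.6)--(2.1,-4.2);
 \draw[very thick] (-0.2,-3.5)--(0.5,-4.2);
 \foreach \a/\b in {0/0,-1.9/-3.9,-1/-3,-0.2/-3.5,0.5/-4.2,1.2/-3.6,2.1/-4.2}
   \fill (\a,\b) circle (1.7pt);
 \node[above] at (0,0) {$u$};
 \node[below] at (-1,-3.05) {$r$};
 \node[below left] at (-0.2,-3.5) {$x$};
 \node[below] at (0.5,-4.2) {$d$};
\end{tikzpicture}
\caption{A fan with anchor $r$ and dip $d$, and the edges it contributes (thick) when none of its own arcs is pinned. The arc from $x$ to $d$ is pinned}
\label{fig:fan}
\end{minipage}
\end{figure}

\textbf{The next vertex.} Suppose we are at $z\ne w$, by symmetry left of $uw$ (see Figure~\ref{fig:walk}). The constraints at $z$ cut the half-plane $x_1\le z_1$ into closed angles. Let $A$ be the one containing $\hat z$. A \emph{candidate} is a vertex of $A\cap T$ that is higher than $z$, is seen by $z$, and lies in $C_0^z$ or left of $uw$. We move to the lowest candidate $z'$, and write $q=\widehat{z'}$.

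To see that a candidate exists, turn a ray about $z$ from $\hat z$ towards $w$, until it first meets a vertex $y\neq z$ of the triangle $z\hat zw$. Let $r$ be the point where it then hits $uw$. The triangle $z\hat zr$ has no vertex in its interior, so a constraint entering it would cross $z\hat z$ or $uw$, which is impossible. Hence this triangle lies in $A$ and is seen by $z$, and $y$ is a candidate. Since $z'$ is no higher than $y$, the point $q$ lies on $\hat zr$. So $q$ is in $A$ and is seen by $z$.

\textbf{The next room.} Consider the triangle
\[
 D=T_{zq}=\bigl\{x: x_0\le q_0,\ x_1\le z_1,\ x_2\le\max\{z_2,q_2\}\bigr\}\subseteq T .
\]
The view from $z$ in the sector $A\cap D$ contains $z$, $z'$, and $q$. Suppose that it contains a vertex $x$ interior to $D$. Then $x_2<z_2$ or $x_2<q_2<\hat x_2$, so $x$ lies in $C_0^z$ or left of $uw$. If $x$ is higher than $z$, it is a candidate lower than $z'$, a contradiction. If $x$ is lower than $z$, it is interior to $T_{z\hat z}$, because $x_2<\max\{z_2,q_2\}<\hat z_2$. By the invariant, $z$ and $\hat z$ lie in a room of some triangle $D'\supseteq T_{z\hat z}$. By Lemma~\ref{lem:room}, this room is an empty view from $z$, and its sector includes $A\cap D'$. So it contains $x$, again a contradiction. The view in $A\cap D$ is therefore a room. Hence $zz'$ is an edge of $H$ and $z'$ satisfies the invariant. As the height increases, the path reaches $w$.

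\textbf{The length.} Let $\lambda(z)=\max\{z_1/u_1,z_2/u_2\}$, which equals $z_1/u_1$ left of $uw$. We have $\lambda(u)=1$ and $\lambda(w)=0$. If $z'\in C_0^z$, as on the first edge, then $\lambda(z')\le\lambda(z)$ and $|zz'|\le z'_0-z_0$ by~\eqref{eq:cone}. Otherwise $z'$ is left of $uw$ and $z\in C_1^{z'}$, so $|zz'|\le z_1-z_1'=u_1(\lambda(z)-\lambda(z'))$. For $z$ on the right, $u_2$ replaces $u_1$. Summing over all edges bounds the length by
\[
 -u_0+\max\{u_1,u_2\}.
\]
Here $-u_0=\frac2{\sqrt3}|uw|\cos\alpha$ is the side length of $T$. Vertex $w$ splits the top side into parts of length $u_1$ and $u_2$, and the longer part measures $-u_0/2+|uw|\sin\alpha$. The bound follows.
\end{proof}

Since $\sqrt3\cos\alpha+\sin\alpha=2\cos(\alpha-30^\circ)$, we can apply the theorem to each edge of a shortest path to obtain the spanning ratio.

\begin{corollary}\label{cor:two}
$H$ is a 2-spanner of $\Vis(P,S)$.
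\end{corollary}

\begin{lemma}\label{lem:plane}
$H$ is plane.
\end{lemma}
\begin{proof}
Suppose that edges $uv$ and $xy$ cross at $p$. After exchanging the edges if necessary, we have $\max\{x_i,y_i\}<\max\{u_i,v_i\}$ for two indices $i$. For the third index $k$, we may assume that $y_k\le p_k$. As $p$ is interior to $T_{uv}$, so is $y$. A room of $T_{uv}$ containing $u$ and $v$ thus contains $p$ but not $y$. The segment $py$ leaves this room at an interior point of $T_{uv}$, which cannot be a vertex. By (R2), the edge $xy$ crosses a constraint, a contradiction.
\end{proof}

\section{Bounding the Maximum Degree}
An arc from $v$ to $u$ \emph{enters} the negative subcone of $u$ that contains $v$. If $uv$ is a constraint, we take the subcone on the side where the room of the arc lies. The \emph{fan} of a negative subcone of $u$ lists the starting vertices of the arcs entering it, in angular order around $u$. Each arc thus belongs to exactly one fan. The first and last members of a fan are its \emph{ends}.

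\begin{lemma}\label{lem:fan}
Along a fan in $\overline C_i^u$, one of the two coordinates with index other than $i$ increases and the other decreases. If $s$ and $t$ are neighbors in the fan and $s$ is the closer one, then:
\begin{itemize}
 \item[(a)] the triangle $ust$ is a face of $H$, and no constraint meets its interior;
 \item[(b)] the angle of this face at $s$ contains a whole negative cone of $s$;
 \item[(c)] every arc along $st$ goes from $s$ to $t$, and $s$ is an end of the fan of that arc.
\end{itemize}
\end{lemma}
\begin{proof}
Let $i=0$ and place the origin at $u$. The constraints at $u$ cut the half-plane $x_0\le0$ into closed angles. Let $A$ be the one containing the subcone of the fan, and let $V$ be the set of vertices other than $u$ that $u$ sees in $A$. Say that $x$ \emph{dominates} $v$ if $x_1<v_1$ and $x_2<v_2$. A vertex $v\in V$ of the subcone is in the fan exactly when the view from $u$ in the sector $A\cap T_{vu}$ is a room. By Lemma~\ref{lem:room}, this means that no member of $V$ dominates $v$. Since the fan is ordered by the ratio $x_1/x_2$, the first claim follows.

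By symmetry, assume $s_1>t_1$ and $s_2<t_2$, and let $D=\{x:x_0\le0,\ x_1\le s_1,\ x_2\le t_2\}$. Suppose that $V$ has a member interior to $D$, and let $x$ be the highest one. No member of $V$ dominates $x$, since it would be higher and also interior to $D$. As $x$ dominates neither $s$ nor $t$, we have $s_2<x_2<t_2$ and $t_1<x_1<s_1$. So $x$ is in the fan between $s$ and $t$, a contradiction. Hence the view from $u$ in $A\cap D$ is a room containing $u$, $s$, and $t$. Now (a) follows from Corollary~\ref{cor:edge} and Lemma~\ref{lem:plane}.

Since $t_0<s_0$ and $t_1<s_1$, we have $t\in C_2^s$, so arcs along $st$ go from $s$ to $t$. The angle of the face at $s$ runs from $C_2^s$ to $C_0^s$ and contains $\overline C_1^s$, which proves (b). The angle at $t$ runs from $\overline C_2^t$ into the adjacent cone $C_0^t$. So $ts$ is an outermost edge of $t$ in $\overline C_2^t$, which proves (c).
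\end{proof}

We call $ust$ a \emph{fan triangle}, with \emph{base} $st$, \emph{near corner} $s$, and \emph{far corner} $t$. It arises from only one fan, since $u$ is the only corner at which both sides lie in a negative cone.

The \emph{anchor} of a fan of $u$ is its member closest to $u$. A member is a \emph{dip} if it has two neighbors in the fan and both are closer to $u$ than it is. The anchor is not a dip, and no two dips are neighbors. The \emph{parent} of a member $v$ other than the anchor is the first non-dip that follows $v$ in the direction of the anchor. If a dip $d$ has parent $x$, then $xd$ is a base with near corner $x$, and we call the arcs from $x$ to $d$ \emph{pinned} (see Figure~\ref{fig:fan}).

\medskip\noindent\textbf{Construction of $\boldsymbol G$.} Every arc contributes one edge to $G$. An arc from $v$ to $u$ contributes $vu$ if it is pinned or if $v$ is the anchor of its fan. Otherwise it contributes the edge from $v$ to the parent of $v$ in that fan.

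\medskip
By Lemma~\ref{lem:fan}(c), pinned arcs occur only at the ends of fans. Hence:
\begin{itemize}
 \item[($*$)] If $v$ is neither the anchor nor an end of a fan, then its arc in this fan contributes the edge from $v$ to its parent.
\end{itemize}

\begin{lemma}\label{lem:three}
For every edge $vu$ of $H$, the graph $G$ has a path from $v$ to $u$ of length at most $3\,|vu|$.
\end{lemma}
\begin{proof}
Consider an arc from $v$ to $u$, with $u$ at the origin and $v\in\overline C_0^u$. If it contributes $vu$, we are done. Otherwise it contributes the edge from $v$ to its parent. By ($*$), we can keep following parents in $G$ until we reach the anchor $r$, and $ru$ is in $G$. By Lemma~\ref{lem:fan}, both $x_1$ and $x_2$ are monotone on the way from $v$ to $r$, and by symmetry we may assume $r_1>v_1$ and $r_2<v_2$. As $r$ is the anchor, $r_1\le r_1+r_2\le v_1+v_2$. By~\eqref{eq:length}, the length of the path is at most
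\[
 (r_1-v_1)+(v_2-r_2)+(r_1+r_2)=2r_1-v_1+v_2\le v_1+3v_2 .
\]
This is at most $3\,|vu|$, since $|vu|^2=v_1^2+v_1v_2+v_2^2\ge(v_1/2+v_2)^2$.
\end{proof}

\begin{lemma}\label{lem:degree}
Every vertex $x$ has degree at most $c(x)+6$ in $G$.
\end{lemma}
\begin{proof}
We charge the edges of $x$ to distinct subcones of $x$. An edge contributed by an arc leaving $x$ is charged to the positive subcone of that arc. This already covers two further kinds of edges $xv$. If an arc from $v$ to $x$ is pinned, then $x$ is a dip with parent $v$ in some fan, so an arc leaving $x$ contributes $xv$ by ($*$). If $v$ is a dip with parent $x$, then an arc from $x$ to $v$ is pinned and contributes $xv$.

For each remaining edge $xv$, either $v$ is the anchor of a fan of $x$, or $x$ is the parent of the non-dip $v$ in some fan $F$. In the first case, we charge the negative subcone of that fan.

In the second case, $v$ is the first non-dip beyond $x$, going away from the anchor of $F$. If $x$ is the anchor, there is at most one such $v$ on each side, and $x$ has a farther neighbor on that side. If not, $v$ is unique. Then $x$ has two neighbors in $F$, and one of them is farther, because $x$ is not a dip. Either way, we can assign to these edges distinct fan triangles of $F$ with near corner $x$. By Lemma~\ref{lem:fan}(b), each such triangle covers a negative cone of $x$ near its apex. This cone is a single subcone whose fan has no members, and we charge it. Distinct fan triangles are distinct faces of $H$, so no subcone is charged twice.
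\end{proof}

\begin{lemma}\label{lem:Gplane}
$G$ is a plane subgraph of $\Vis(P,S)$.
\end{lemma}
\begin{proof}
An edge of $G$ joins an anchor to the apex of its fan, or is a base, or is a \emph{shortcut} $xy$ between the two neighbors of a dip $d$ in a fan of some vertex $u$. Edges of the first two kinds are in $H$, so they cross neither each other nor a constraint.

Since $x$ and $y$ are closer to $u$ than $d$ is, the shortcut crosses $ud$, and its two halves run through the faces $uxd$ and $udy$. So $ud$ is the only edge of $H$ that it crosses, and in particular it is not itself in $H$. The segment $ud$ is not a constraint, as $d$ is interior to the subcone. By Lemma~\ref{lem:fan}(a), the shortcut thus crosses no constraint. Also, $ud$ carries a single arc, and $d$ is neither the anchor nor an end of its fan. By Lemma~\ref{lem:fan}(c), $ud$ is not a base, so it is not in $G$. Finally, a fan triangle can be entered only by the shortcut that bypasses its far corner, so no two shortcuts cross.
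\end{proof}

Corollary~\ref{cor:two} and Lemmas~\ref{lem:three}--\ref{lem:Gplane} together give the main result.

\begin{theorem}\label{thm:main}
$G$ is a plane 6-spanner of $\Vis(P,S)$ in which every vertex $v$ has degree at most $c(v)+6$.
\end{theorem}

\section{Conclusion}
We have proved that $\Vis(P,S)$ has a plane 2-spanner, namely the constrained half-$\theta_6$-graph, and a plane 6-spanner with degrees at most $c(v)+6$. Once rooms are available, the argument is nearly the same with constraints as without them: each constraint adds one subcone at each of its endpoints, and each subcone pays for at most one edge.

Without constraints, plane spanners of maximum degree 4 exist, and the construction of Kanj \emph{et al.}~\cite{KPT} also starts from fans and anchors. The question from~\cite{BFRV} of whether such constructions extend to the constrained setting is not addressed here, but Lemmas~\ref{lem:room} and~\ref{lem:fan} may be a useful starting point.

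\end{document}
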